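\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\smallskip\noindent{\bf Proof.}}{\hfill\rule{6.5pt}{6.5pt}\medskip}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\VV{\mathbb V}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\kk{\mathfrak k}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\spl{\mathfrak{sp}}
\def\W{\mathcal W}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\dd{\mathbf d}
\def\ot{\otimes}
\def\ve{\varepsilon}
\def\Ind{\operatorname{Ind}}
\def\Ann{\operatorname{Ann}}
\def\Hom{\operatorname{Hom}}
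\def\Ext{\operatorname{Ext}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\sym{\operatorname{sym}}

\begin{document}

\title{Capelli identities and annihilators of scalar generalized Verma modules for orthogonal and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generators of the annihilators of scalar generalized Verma modules over $\gl_N$ were found by Oshima for all values of the parameter. For arbitrary parabolic subalgebras of the other classical Lie algebras, generators were known for generic parameters. We solve this problem for the groups $Sp_N$ and $O_N$, for every parabolic subalgebra and every parameter. The generators are obtained from a finite list of trace identities by an explicit Capelli transform, iterated along a chain of dual pairs of complex dimensions. In types $B$ and $C$ we always get the annihilator itself. In type $D$ there is one family of modules for which we get the intersection of the annihilator with its outer conjugate.
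\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020: 17B35, 17B10, 22E46}

\section{Introduction}

In this paper we describe by generators the two-sided ideals which quantize semisimple conjugacy classes in orthogonal and symplectic Lie algebras. Let $\g$ be a complex reductive Lie algebra, $\p$ a parabolic subalgebra and $\lambda$ a character of $\p$. The {\it scalar generalized Verma module} is
\begin{equation}
M(\lambda)=U(\g)\ot_{U(\p)}\C_\lambda .
\end{equation}
Its annihilator provides the differential equations satisfied by a degenerate principal series. For applications to Poisson and Radon transforms one needs these equations explicitly.

For $\g=\gl_N$ Oshima \cite{O1} found generators of $\Ann M(\lambda)$ for all $\p$ and $\lambda$. They are Capelli elements which quantize the elementary divisors of a matrix. Similar elements for the orthogonal algebras were studied by Oda; see the introduction of \cite{OO}, where the difficulty of extending the construction is pointed out. Instead, the papers \cite{O2,OO} quantize the minimal polynomial. Together with the center, it generates the annihilator for generic $\lambda$.

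Singular parameters need more equations, just as a matrix with multiple eigenvalues is not determined by its minimal and characteristic polynomials. Outside type $A$ there is a further obstacle. The moment map of $T^*(G/P)$ need not be birational, and its image need not be normal. As a result, the size of the annihilator can jump at special values of $\lambda$.

Our main result, Theorem \ref{main}, gives generators for all $\p$ and $\lambda$. To these data we attach, by a short combinatorial rule, a chain of alternately orthogonal and symplectic spaces, some of which have complex dimension. Each of the remaining spaces carries the trace identities of classical invariant theory. We move them to the top of the chain by a map $\theta$, the {\it Capelli transform}, which is computed by the Wick theorem. The resulting elements generate the largest ideal in $\Ann M(\lambda)$ which is stable under the full isometry group. This gives generators of $\Ann M(\lambda)$ itself, with one exception: $\g=\so_{2n}$, the Levi factor lies in $\gl_n$, and $\lambda+\rho$ has a zero coordinate. In that case we do not separate the annihilator from its outer conjugate (Remark \ref{typeD}).

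Several ingredients come from earlier work. Chains of dual pairs were introduced by Kraft and Procesi \cite{KP} and quantized by Brylinski \cite{B}. The transfer of ideals along a dual pair was studied by Protsak \cite{P}. Deriving Capelli identities for whole tensors from the Wick theorem is a technique used for general linear groups in \cite{Ok,GSZ}. The new points are the choice of the chain, whose steps are in general neither integral nor monotone, and the proof that no equation is lost. The classical reduction along such a chain is not flat, so this cannot be read off from symbols.

The plan is the following. In Section \ref{s2} we fix the notation. In Section \ref{s3} we define the Capelli transform and find the relations of the algebra attached to a chain. In Section \ref{s4} we show when one step of a chain is exact and when it commutes with parabolic induction. In Section \ref{s5} we compare two consecutive steps with parabolic induction. In Section \ref{s6} we choose the chain and prove the main theorem.

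\section{Preliminaries}
\label{s2}

In this section we introduce the parameters and the categories of modules used below.

A {\it space} is a complex vector space $V$ with a nondegenerate form, either symmetric ($\ve=1$) or skew ($\ve=-1$). We write $N$ for its dimension, $G$ for its full isometry group, $\g$ for the Lie algebra of $G$, and $U=U(\g)$. The same letters with primes refer to a space $V'$. The first coordinate of the weight $\rho$ is
$$
\rho_V=(N-\ve-1)/2 .
$$

A parabolic subalgebra $\p$ is the stabilizer of an isotropic flag. Its Levi factor is $\bigoplus_i\gl_{k_i}\oplus\g_\circ$, where $\g_\circ$ corresponds to a space of dimension $N_\circ$. Regarding $\so_2$ as $\gl_1$ if necessary, we assume that $\lambda$ vanishes on $\g_\circ$. In a basis adapted to the flag, the $i$-th block of $\lambda+\rho$ is
$$
(r_i,\ r_i-1,\ \dots,\ -s_i),\qquad r_i+s_i+1=k_i .
$$
We call the pair of complex numbers $(r_i,s_i)$ a {\it segment} and denote the list of all segments by $\dd$. Put
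\begin{equation}
I=I(\dd,N_\circ)=\bigcap_{g\in G}\mathrm{Ad}(g)\Ann M(\lambda).
\end{equation}
By a theorem of Borho and Jantzen (\cite{BJ}, see also \cite[Kap.~15]{J}), $\Ann M(\lambda)$ depends only on the Levi factor and on the restriction of $\lambda+\rho$ to its center. Hence $I$ does not change if we permute the segments or exchange $r_i$ with $s_i$. We always assume that $\re r_i\ge\re s_i$. A list is {\it sorted} if the numbers $\re r_i$ do not increase.

\begin{remark}\label{typeD}\rm
If $V$ is symplectic or $N_\circ>0$, then $I=\Ann M(\lambda)$. Otherwise $I=I^+\cap I^-$, where $I^+=\Ann M(\lambda)$ and $I^-$ is its conjugate by a reflection. The central Pfaffian $\mathrm{Pf}$ equals $\pm\gamma$ modulo $I^\pm$, where $\gamma$ is the product of the coordinates of $\lambda+\rho$. If $\gamma\ne0$, then $I^+=I+U(\mathrm{Pf}-\gamma)$, because $I^+(\mathrm{Pf}+\gamma)\subset I$.
\end{remark}

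A {\it module over $V$} is a $U$-module $X$ with a rational action $\alpha$ of $G$ for which the map $U\ot X\to X$ is equivariant. It has a second, commuting action of $\g$, namely $\xi^\circ=d\alpha(\xi)-\xi$. An algebra with a $G$-action and a quantum moment map $\mu$ is regarded as a module by $\xi\cdot a=-a\mu(\xi)$. Then $\xi^\circ a=\mu(\xi)a$.

We say that $X$ is {\it bounded by} $b$ if it is finitely generated and, for both actions, the center of $U$ acts through a finite dimensional quotient whose characters have all coordinates in the strip $|\re z|\le b$. A complex is bounded by $b$ if its total homology is. We say that a complex {\it is a module} if its only homology is $H_0$.

Let $\mathcal K$ be a module over $V$ and $V'$ simultaneously, and let $X$ be a module over $V'$. We put
$$
\mathcal K\star X=C_\bullet(\g',\mathcal K\ot X)^{G'},
$$
where $C_\bullet$ is the Chevalley complex. This operation is associative, and $H_i(\mathcal K\star X)=0$ for $i<0$.

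Now let $V=E\oplus V'\oplus E^*$, where $E$ is isotropic of dimension $k=r+s+1$. Let $P$ be the stabilizer of $E$, and let $\C_a$ be the character $a\tr$ of $\gl(E)$. We define {\it parabolic induction} by
\begin{equation}
\Ind_{r,s}X=R\,\mathrm{ind}_P^G\bigl(U\ot_{U(\p)}(\C_{r-\rho_V}\ot X)\bigr).
\label{ind}
\end{equation}
Here $R\,\mathrm{ind}$ is the derived induction of rational representations, and $\g$ acts on functions by $(\xi f)(g)=(\mathrm{Ad}(g^{-1})\xi)f(g)$. For a module $X$ we have $H_i(\Ind_{r,s}X)=0$ for $i>0$. Induction commutes with the twist by the character $\det$ of orthogonal groups. We write $\Ind_\dd=\Ind_{r_1,s_1}\Ind_{r_2,s_2}\cdots$.

By transitivity, $H_0(\Ind_\dd\C)$ consists of equivariant functions $G\to M(\lambda)$. It contains the constant function ${\bf 1}$ whose value is the highest vector. An element of $U$ kills ${\bf 1}$ exactly when all its conjugates kill the highest vector. Therefore
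\begin{equation}
\Ann{\bf 1}=I .
\label{one}
\end{equation}

Finally, a {\it formal space} of dimension $t\in\C$ is the generating object of the orthogonal or symplectic Brauer category \cite{D}. Its invariant tensors are formal linear combinations of pairings, and a closed loop equals $t$. Symmetric, Weyl and enveloping algebras make sense for it. If $t$ is the dimension of an actual space, formal invariants can be evaluated in that space. By the fundamental theorems of invariant theory \cite{H}, the evaluation is surjective. Its kernel is spanned by the contractions of arbitrary invariants with the tensor
\begin{equation}
\mathsf R=\det\bigl((x_a,y_b)\bigr)_{a,b\le t+1}\quad(\ve=1),\qquad
\mathsf R=\mathrm{Pf}\bigl((x_a,x_b)\bigr)_{a,b\le t+2}\quad(\ve=-1).
\label{R}
\end{equation}
We call the arguments $x_a,y_b$ the {\it slots} of $\mathsf R$.

\section{Capelli transform and quantum Kraft--Procesi chains}
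\label{s3}

In this section we define our generators and identify the quotient of $U$ by them.

Let $V$ and $V'$ have opposite signs. The Weyl algebra $\W(V,V')$ is generated by $V\ot V'$ with the relations $[v\ot v',u\ot u']=(v,u)(v',u')$. Its generators form a matrix $A\in\Hom(V',V)\ot\W(V,V')$. Colons will denote the Weyl (fully symmetric) ordering. The moment maps $\mu$ and $\mu'$ send the generating matrices of $U$ and $U'$ to nonzero multiples of $:\!AA^*\!:$ and $:\!A^*A\!:$, where $A^*$ is the adjoint of $A$.

Define a linear map $\sym_t:S(\g)\to U$ by the generating series
\begin{equation}
\sym_t(e^\kappa)=\det{}_V(1-\kappa/2)^{-t/2}\,e^{c(\kappa)},\qquad
c(\kappa)=\log\frac{1+\kappa/2}{1-\kappa/2}\in\g,\quad \kappa\in\g .
\label{sym}
\end{equation}

\begin{lemma}\label{wick}
Let $V'$ be formal of dimension $t$, and let $V$ be actual or formal. Then $\mu:U\to\W(V,V')^{G'}$ is an isomorphism, and $\mu(\sym_t f)={:\!f(\mu)\!:}$ for $f\in S(\g)$.
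\end{lemma}

\begin{proof}
The formal $G'$-invariant polynomials in $A$ are freely generated by the components of $AA^*\in\g$. This gives the first claim. In each degree the second claim is an identity between pairings, with coefficients polynomial in the dimensions. So we may take actual spaces of large dimensions and a diagonal $\kappa$. The identity is then a product of copies of the Mehler formula
$$
:\!\exp\bigl(2\tanh(a/2)\,x\partial\bigr)\!:\;=\cosh(a/2)\,\exp\bigl(a(x\partial+1/2)\bigr),
$$
with $t$ copies for each pair $\pm a$ of eigenvalues of $c(\kappa)$.
\end{proof}

\begin{definition}\rm
Let $V'$ be formal and $\Phi\in(V'^{\ot p}\ot U')^{G'}$. The {\it Capelli transform} $\theta(\Phi)\in(V^{\ot p}\ot U)^G$ is defined by the identity
\begin{equation}
\mu(\theta(\Phi))=\;:\!A^{\ot p}\!:\;\mu'(\check\Phi),
\label{cap}
\end{equation}
where $u\mapsto\check u$ is the antipode.
\end{definition}

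Explicitly, one brings the right hand side of (\ref{cap}) to the Weyl ordered form by the Wick theorem. This gives a polynomial in $AA^*$, to which one applies (\ref{sym}). The coefficients of $\theta(\Phi)$ are polynomial in the dimensions. Up to scalars, $\theta$ acts on leading terms by raising by one the power of the generating matrix which joins two slots; traces of powers are unchanged. Also, $\theta$ commutes with permutations of the slots.

A {\it chain} is a sequence of spaces $V=V_0,V_1,\dots,V_m$ of alternating signs and of dimensions $t_0=N,\,t_1,\dots,t_m=0$. Each level $j$ is declared either actual or formal, the levels $0$ and $m$ being actual. We record a chain by its {\it steps} $c_j=t_{j-1}-t_j$. Put
$$
\W=\bigotimes_{j=1}^m\W(V_{j-1},V_j),\qquad K=\prod_{j=1}^mG_j,\qquad \kk=\bigoplus_{j=1}^{m-1}\g_j .
$$
The symbols $A_j,\mu_j,\mu'_j,\theta_j$ refer to the $j$-th factor of $\W$. We map $\g_j$ to $\W$ by $\mu'_j+\mu_{j+1}$ and define the algebra
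\begin{equation}
B=\mathrm{coker}\bigl((\W\ot\kk)^K\to\W^K\bigr).
\label{B}
\end{equation}

Let $j\ge1$ be an actual level, and let $L_j$ be the generating matrix of $U(\g_j)$. Take the tensor (\ref{R}) for $V_j$ and choose some disjoint pairs of its slots, possibly none. Contract each pair with a matrix $L_j^a$, where $0<a<j$ may depend on the pair, and multiply the entries in any fixed order. Let $\mathcal F_j$ be the finite set of tensors so obtained. They vanish in the actual space $V_j$. We regard them as formal expressions, so that the Capelli transforms can be applied.

\begin{theorem}\label{elim}
The map $\mu_1:U\to B$ is surjective. Its kernel $J$ is generated by the components of the tensors
\begin{equation}
\theta_1\theta_2\cdots\theta_j(\Phi),\qquad \Phi\in\mathcal F_j,\quad j\ge1\ \mbox{actual}.
\label{gens}
\end{equation}
Moreover, $J$ is the annihilator of the vector $1$ of the module $B$.
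\end{theorem}

\begin{proof}
First make all levels $j\ge1$ formal, and denote the algebra (\ref{B}) by $\hat B$. Modulo $\W\kk$ we have
\begin{equation}
w\,\mu_{j+1}(u)\equiv w\,\mu'_j(\check u),\qquad w\in\W,\quad u\in U(\g_j).
\label{move}
\end{equation}
By Lemma \ref{wick}, the $G_m$-invariants of the last factor form $U(\g_{m-1})$. The reduction by $\g_{m-1}$ therefore just removes this factor. Repeating the argument, we find that $\mu_1:U\to\hat B$ is an isomorphism.

Evaluation at the actual levels is surjective on both terms of (\ref{B}). Hence $B$ is the quotient of $\hat B$ by the contractions of the tensors $\mathsf R$ of the actual levels $j$ with elements of $(V_j^{\ot q}\ot\W)^K$. Here $q$ is the number of slots of $\mathsf R$.

The symbol of such an element is a linear combination of products of paths and loops in the matrices $A_i,A_i^*$. Modulo the symbols of $\kk$, the matrices $A_i^*A_i$ and $A_{i+1}A_{i+1}^*$ are proportional. Put $\mathbf A=A_1\cdots A_j$. Then, up to scalars:
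\begin{itemize}
\item loops and paths from $V$ to $V$ reduce to functions of $L_0$;
\item paths from $V_j$ to $V$ reduce to $L_0^a\mathbf A$;
\item paths from $V_j$ to $V_j$ reduce to $L_j^a$, and to $\mathbf A^*L_0^{a-j}\mathbf A$ if $a\ge j$.
\end{itemize}
By induction on the degree, our elements are generated over $\mu_1(U)$, modulo $\W\kk$ and up to permutations of the slots, by the tensors
$$
:\!A_1^{\ot p}\!:\cdots:\!A_j^{\ot p}\!:\;\ot\;\mu_j'\bigl((L_j^{a_1}\ot L_j^{a_2}\ot\cdots)^{\vee}\bigr),\qquad 0\le a_i<j,
$$
with fixed indices in $V$. The contraction of two slots of $\mathsf R$ with the form is formally zero in dimension $t_j$. So we may assume that all $a_i>0$. By (\ref{cap}) and (\ref{move}), the contraction of the displayed tensor with $\mathsf R$ is then a component of $\mu_1(\theta_1\cdots\theta_j(\Phi))$ with $\Phi\in\mathcal F_j$.

The annihilator of $1\in B$ is $\check J$. Consider the anti-automorphism of $\W$ which multiplies the generators by $\sqrt{-1}$. It changes the signs of all moment maps. It descends to $B$, since for an invariant $\sum w_a\ot\xi_a\in\W\ot\kk$ the two products $\sum w_a\xi_a$ and $\sum\xi_aw_a$ coincide. Hence $\check J=J$.
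\end{proof}

\section{Theta functors and parabolic induction}
\label{s4}

In this section we study one step of a chain. Let $V,V'$ be actual spaces of opposite signs with $c=N-N'\ge0$. We put
$$
\Theta_cX=\W(V,V')\star X,\qquad \varrho=\rho_V-N'/2 .
$$
Thus $\varrho=c/2$ if $V$ is symplectic, and $\varrho=c/2-1$ if $V$ is orthogonal. The correspondence of infinitesimal characters \cite{Pr} appends the coordinates $\varrho,\varrho-1,\dots$, all of them non-negative. Finite generation is preserved by invariant theory. So if $X$ is bounded by $b$, then $\Theta_cX$ is bounded by $\max(b,\varrho)$.

To prove exactness we need to know that a small infinitesimal character forces a large associated variety.

\begin{lemma}\label{orbit}
Let $\g\ne0$, let $X$ be a module over $V$ bounded by $b$, and let $e$ be a generic point of a component of its associated variety. Then $\dim\ker e\le2b+2$ if $V$ is orthogonal, and $\dim\ker e\le2b+1$ if $V$ is symplectic.
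\end{lemma}

\begin{proof}
The component is the variety of a primitive ideal containing $\Ann X$. By Duflo's theorem this ideal is the annihilator of a simple highest weight module. The Weyl numerator of its character is a sum of exponentials in the coordinates $h_i$ of the Cartan subalgebra. The exponents of each $h_i$ lie in one class modulo $\Z$ and in the strip $|\re z|\le b$, so there are at most $2b+1$ of them. The span of $d$ exponentials of one variable has a basis $h^a+O(h^{a+1})$, $0\le a<d$. Therefore the lowest Taylor term of the numerator has degree at most $2b$ in each $h_i$.

This term lies in the span of the Joseph polynomials of the orbit of $e$ \cite{Jo}. That span is an irreducible module over the Weyl group. It is also spanned by the volume polynomials $\int_Cc_1(h)^{\dim C}$ of the components $C$ of the Springer fiber of $e$ \cite[\S\S6.5, 7.4]{CG}. The Weyl group acts by signed permutations, so all these polynomials have degree at most $2b$ in $h_1$.

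The degree in $h_1$ of the volume polynomial of $C$ is the dimension of the image of $C$ in $\mathbb P(V)$. Every isotropic line in $\ker e$ starts an $e$-stable isotropic flag. These lines form a variety of dimension at least $\dim\ker e-2$ in the orthogonal case, and of dimension $\dim\ker e-1$ in the symplectic case.
\end{proof}

\begin{proposition}\label{exact}
If a module $X$ is bounded by $b<c/2$, then $\Theta_cX$ is a module.
\end{proposition}

\begin{proof}
We may assume that $\g'\neq0$. The module $X^q=\Ext^q_{U'}(X,U')$ is bounded by $b$. Its variety has codimension at least $q$, since $U'$ is Auslander regular. Let $e$ be a generic point of a component of this variety. Lemma \ref{orbit} gives $\dim\ker e\le c$. In the orthogonal case we use here that $\dim\ker e\equiv N'\equiv c\pmod2$.

We can therefore add a first column of length $c$ to the Young diagram of $e$. The new diagram defines a nilpotent orbit in $\g$. The Kraft--Procesi variety of this orbit maps onto the set $\{A: A^*A\in\overline{G'e}\}$, and its points of maximal rank are dense \cite[\S5]{KP}. At such points the map $A\mapsto A^*A$ is a submersion. Hence the preimage of the variety of $X^q$ has codimension at least $q$.

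The ring $\mathrm{gr}\,\W(V,V')$ is Cohen--Macaulay. Passing to graded modules, we get
$$
\Ext^p_{U'}(X^q,\W(V,V'))=0\qquad\mbox{for } p<q .
$$
By biduality these groups form a spectral sequence converging to $\mathrm{Tor}^{U'}_{q-p}(\W(V,V'),X)$. So the higher Tor groups vanish.
\end{proof}

Our second tool is the weight argument for unstable strata, as in \cite{T}. Let an algebraic group $H$ act on a smooth variety, and let $S=H\times_QS_0$ be a smooth closed subvariety. Let $z:\C^*\to Q$ act trivially on $S_0$, with non-negative weights on $\mathrm{Lie}\,Q$, and with weight $-1$ on the normal bundle of $S$ along $S_0$. Let $\N$ be a twisted $\D$-module supported on $S$. We assume that $\N$ is $H$-equivariant as a quasi-coherent sheaf, and that the action of $\D$ is $z$-equivariant. Denote by $\N_0$ the restriction to $S_0$ of the subsheaf killed by the ideal of $S$.

\begin{lemma}\label{weight}
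If all weights of $z$ on $\N_0$ are negative, then $R\Gamma(H,R\Gamma(\N))=0$.
\end{lemma}

\begin{proof}
Filter $\N$ by the powers of the ideal of $S$. By Kashiwara's theorem, the layers restrict on $S_0$ to the products of $\N_0$ with symmetric powers of the normal bundle. Their cohomology groups are thus $Q$-modules with negative weights. The cochain complex of $Q$ with such coefficients has only negative weights. On the other hand, $z$ acts trivially on its cohomology.
\end{proof}

Kashiwara's theorem also gives the following rule. If the vector field of $\xi\in\mathrm{Lie}\,Q$ vanishes on $S_0$, then its moment in $\D$ acts on $\N_0$ by
\begin{equation}
(\mbox{weight of $\xi$ on the twisting line})+(\mbox{trace of $\xi$ on the normal bundle}).
\label{rule}
\end{equation}
We shall apply Lemma \ref{weight} to the local cohomology sheaves of a complex along all non-open strata of a stratification. The conclusion is that the complex may be restricted to the open stratum.

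The next statement is an algebraic form of the induction principle of Kudla \cite{K}. Archimedean versions can be found in \cite{AB} and, for Euler characteristics, in \cite{GX}.

\begin{proposition}\label{kudla}
If $s\notin\varrho+\Z_{>0}$, then $\Theta_c\Ind_{r,s}X\cong\Ind_{r,s}\Theta_cX$.
\end{proposition}

\begin{proof}
Write $V'=E\oplus\bar V'\oplus E^*$ with $\dim E=k$, and let $P'$ be the stabilizer of $E$. By Frobenius reciprocity and Shapiro's lemma,
$$
\Theta_c\Ind_{r,s}X=R\Gamma\bigl(P',\,C_\bullet(\p',\W(V,V')\ot\C_{r-\rho_{V'}}\ot X)\bigr).
$$
We have $\W(V,V')=\D(Z)\ot\W(V,\bar V')$, where $Z=\Hom(E,V)$. The moment of $\xi\in\gl(E)$ is its vector field plus $\frac N2\tr\xi$. We localize the Chevalley complex on $Z$. On its homology sheaves, $d\alpha(\xi)=\mu'(\xi)-(r-\rho_{V'})\tr\xi$.

Stratify $Z$ by the dimension $j$ of the kernel. For $j\ge1$ let $S_0$ consist of the maps with a given kernel $F$, and let $Q$ be the stabilizer of $F$ in $P'$. Let $z$ act with weight $1$ on $F$ and with weight $0$ on a complement in $E$. The normal space at $x\in S_0$ is $\Hom(F,V/x(E))$. By (\ref{rule}), the differential of the action of $GL(F)$ on $\N_0$ is the trace multiplied by
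$$
N/2-(N-k+j)-(r-\rho_{V'})=s-\varrho-j .
$$
If this number is not an integer, then $\N_0=0$. Otherwise it is negative by assumption. So we may restrict to the open set of injective maps.

There we perform the reduction by $P'$ in stages. Note first that the reduction of $\D(\C^a)$ by the vector group whose moments are the coordinates is $\C$, in degree zero. This follows from the exactness of the Koszul complex and from the Poincar\'e lemma.

The moments of the part of $\p'$ of degree two in $E$ are the scalar products of the vectors of $x(E)$. They are part of a local coordinate system, and they cut out the variety $G/P^1$ of isotropic embeddings. Here $V=E\oplus\bar V\oplus E^*$, and $P^1$ fixes $E$ pointwise. So the first stage gives $\D_{G/P^1}\ot\W(V,\bar V')$. This is the homogeneous sheaf with the fiber $U\ot_{U(\p^1)}\W(V,\bar V')$.

The part of degree one acts on the second factor of this fiber, with the moments $E\ot\bar V'$. So the second stage gives the fiber $U\ot_{U(\p^1)}\W(\bar V,\bar V')$.

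The group $GL(E)$ acts freely on $G/P^1$ with the quotient $G/P$. The third stage thus gives the sheaf on $G/P$ with the fiber $U\ot_{U(\p)}(\C_a\ot\W(\bar V,\bar V'))$, where
$$
a=(r-\rho_{V'})-N/2+(k+\ve)+\tfrac12\dim\bar V'=r-\rho_V .
$$
The three corrections come from the Weyl ordering on $Z$, from the determinant of the equations of the first stage, and from the Weyl ordering of the variables removed at the second stage. The remaining reduction, by the isometry group of $\bar V'$, produces $\Theta_cX$ in the fiber. We arrive at (\ref{ind}).
\end{proof}

\section{Doubling}
\label{s5}

In this section we consider two consecutive steps. Now $V$ and $V'$ have the same sign, and $N-N'=2k$, where $k=r+s+1$. Put $\VV=V\oplus V'$ and $\dim\VV=2n$. Let $\mathbb X$ be the variety of all maximal isotropic subspaces $\ell\subset\VV$. Let $\D$ be the sheaf of differential operators on $\mathbb X$ twisted by $(\det\ell)^{\rho_V-r}$, and put $D=\Gamma(\mathbb X,\D)$. As on any flag variety, $\D$ has no higher cohomology and $\mathrm{gr}\,D=\C[T^*\mathbb X]$.

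\begin{proposition}\label{double}
If a module $X$ over $V'$ is bounded by $\re r$, then $D\star X\cong\Ind_{r,s}X$. This complex is a module bounded by $\re r$. In particular, $\Ind_{r,s}$ commutes with homology on complexes bounded by $\re r$.
\end{proposition}

\begin{proof}
We have $D\star X=R\Gamma(\mathbb X,C_\bullet(\g',\D\ot X))^{G'}$. On the homology sheaves, $d\alpha(\xi)=\mu(\xi)+\xi^\circ$ for $\xi\in\g'$, where $\xi^\circ$ is the $\D$-linear action coming from $X$.

Stratify $\mathbb X$ by $j=\dim(\ell\cap V')$. For $j\ge1$ let $S_0$ be given by $\ell\cap V'=F$, and let $Q\subset G'$ be the stabilizer of $F$. Let $z$ be the center of $GL(F)$, and let $\mathfrak u$ be the nilradical of $\mathrm{Lie}\,Q$. The tangent space of $\mathbb X$ is $S^2\ell^*$ or $\Lambda^2\ell^*$. Comparing it with the tangent space of $G'/Q$, we see that the normal bundle has weight $-1$ and rank $j(k+j)$. By (\ref{rule}), the moment of $z$ acts on $\N_0$ by
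$$
j(\rho_V-r)-j(k+j)=j(\rho_{V'}-r-j),
$$
and the moments of $\mathfrak u$ act by zero.

Thus the second action of $\mathfrak u$ on $\N_0$ is locally nilpotent, and any weight vector can be raised to a $\mathfrak u$-invariant one. On such a vector the second action of $z$ has the weight $\sum_{i\le j}(l_i-\rho_{V'}+i-1)$. Here $(l_i)$ is a signed permutation of an infinitesimal character of $X$. Since $\re l_i\le\re r$, all weights of $z$ on $\N_0$ are at most $-j(j+1)/2$.

By Lemma \ref{weight} we may restrict to the open stratum. It is the orbit $(G\times G')/P$, where $P$ is the stabilizer of $E=\ell\cap V$. The fiber of $\D$ on this orbit is $(U\ot U')\ot_{U(\p)}\C_{r-\rho_V}$, and we obtain (\ref{ind}).

One of the two complexes has no homology in negative degrees, and the other has none in positive degrees. So both are modules. The module is finitely generated, since $G\times_P\p$ is proper over $\g$. On the open orbit, and hence in $D$, the algebra $U^G$ maps to $U'^{G'}$ by appending the segment to the infinitesimal character. This gives the bound.
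\end{proof}

Let $V''$ be a space of the opposite sign and of dimension $t$, actual or formal. Denote by $\A_t$ the reduction of $\W(\VV,V'')$ by $G''$, defined as in (\ref{B}). It is a quotient of $U_\VV=U(\g(\VV))$. As in Theorem \ref{elim}, the kernel is stable under the antipode. Since $\W(\VV,V'')=\W(V,V'')\ot\W(V'',V')$, the piece $V,V'',V'$ of a chain acts on modules by $X\mapsto H_0(\A_t\star X)$.

Let $\VV_\nu$ be the irreducible representation of $G(\VV)$ with the Young diagram $\nu$, and let $\nu'_i$ be the lengths of the columns of $\nu$. We call $\nu$ {\it even} if it has even rows (for symplectic $\VV$) or even columns (for orthogonal $\VV$). For an actual $V''$, classical invariant theory \cite{H} gives
\begin{equation}
\bigl(S(\VV\ot V'')/(\g'')\bigr)^{G''}=\bigoplus_{\nu\ \mathrm{even},\ \nu'_1\le t}\VV_\nu,
\qquad
D\cong\C[G(\VV)/GL_n]=\bigoplus_{\nu\ \mathrm{even}}\VV_\nu .
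\label{types}
\end{equation}
The algebra $\mathrm{gr}\,\A_t$ is a quotient of the first of these spaces. The next lemma is an algebraic counterpart of the results of \cite{LZ} on degenerate principal series.

\begin{lemma}\label{triv}
{\rm 1.} Let $\VV$ be symplectic and $t=N'+2r+2$. Then $\A_t\cong D$, both for formal and for actual $V''$. In the actual case the complex $\W(\VV,V'')\star\C$ has $H_1=H_2=0$.

{\rm 2.} Let $\VV$ be orthogonal, $s\ge0$ and $s\in N'/2+\Z$. Take actual spaces of dimensions $t=N'+2r$ and $t^*=N'+2s$. Then there is an exact sequence
\begin{equation}
0\to\A_t\to D\to\det\ot\,\A_{t^*}\to0,
\label{ses}
\end{equation}
and for the dimension $t^*$ the complex $\W(\VV,V'')\star\C$ is a module.
\end{lemma}

\begin{proof}
Let $V''$ be actual. Since $r\ge s$, we have $t\ge n+1$ in the first case and $t\ge n-1$ in the second. So the $G''$-invariant polynomials on $\Hom(\C^n,V'')$ are freely generated by the scalar products. They form the scalar generalized Verma module $M$ with the Levi factor $\gl_n$ and the highest weight $(-t/2,\dots,-t/2)$, and $\A_t$ acts on $M$. The segment of $M$ is $(s+N'/2,\,r+N'/2)$, while $D$ is induced from the reversed segment. By (\ref{one}) and the Borho--Jantzen theorem, the map $U_\VV\to D$ factors through $\A_t$.

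1. For formal $V''$, the kernel of $U_\VV\to\A_t$ is generated by quadratic elements which are polynomial in $t$. Their symbols are the entries of $A(A^*A)A^*$, that is, of the square of the generating matrix. These elements vanish in $D$ for large integers $t$, and hence for all $t$. The quotient by their symbols is the first space in (\ref{types}) with large $t$. It maps onto $\C[T^*\mathbb X]$, because the products of corner minors give nonzero highest vectors of all even types. By (\ref{types}), the formal $\A_t$ is isomorphic to $D$. This isomorphism factors through the surjection onto the actual $\A_t$, which is therefore also isomorphic to $D$.

The graded complex of $\W(\VV,V'')\star\C$ consists of the $O_t$-invariants in the Koszul complex of $\Lambda^2V''\subset S(\VV\ot V'')$. The homology of this Koszul complex is computed in \cite[\S3]{SSW}. Put $a_i=\nu'_i-n-i$. The isotypic component of the Schur module $S_\nu V''$ is acyclic if some $a_i$ is zero or two of them are opposite. Otherwise its homology lies in a single degree. This degree is the length of the signed permutation which makes the sequence $(a_i)$ negative and decreasing.

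If $S_\nu V''$ has an $O_t$-invariant, then $\nu$ has even rows, so $a_2=a_1-1$. For $a_1<0$ the degree is zero. For $a_1=0$ or $1$ the component is acyclic. For $a_1\ge2$ at least two signs must be changed, and the length is at least $3$.

2. Let $2b\le t$. The Pfaffians of order $2b$ span a copy of $\Lambda^{2b}\VV$ in $U_\VV$. One of them is central in $U(\so_{2b})$ and acts on the highest vector of $M$ by $\prod_{i=0}^{b-1}(i-t/2)\ne0$. So this copy survives in $D$. The algebra $D$ is a product of two domains, which are exchanged by a reflection. For each $b$ choose a highest vector of $\Lambda^{2b}\VV$ whose component in the first domain is nonzero. Products of these vectors generate all $\VV_\nu$ with $\nu$ even and $\nu'_1\le t$. By (\ref{types}), the map $\A_t\to D$ is injective.

The twist by $\det$ replaces $\nu'_1$ with $2n-\nu'_1$, and $t+t^*=2n-2$. Therefore $Y=\det\ot(D/\A_t)$ is the sum of all $\VV_\nu$ with $\nu$ even and $\nu'_1\le t^*$.

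Since $t^*<n$, the moment equations for the dimension $t^*$ define a reduced and irreducible complete intersection \cite{H,KP}. Hence the corresponding complex is a module, and $\A_{t^*}$ has the same $G(\VV)$-types as $Y$. Moreover, $\mathrm{gr}\,\A_{t^*}$ is the ring of functions on the irreducible variety of square-zero matrices of rank at most $t^*$.

The infinitesimal character of $\A_{t^*}$ is $(t/2,\dots,1,0,-1,\dots,-t^*/2)$, the same as that of $D$. On the variety of a proper nonzero quotient of $\A_{t^*}$ we would have $\dim\ker e\ge t+4$, contrary to Lemma \ref{orbit}. Thus $\A_{t^*}$ is the quotient of $U_\VV$ by the unique maximal ideal with this infinitesimal character. Consequently, the submodule of $Y$ generated by the invariant vector maps onto $\A_{t^*}$. Comparing the types, we get $Y\cong\A_{t^*}$.
\end{proof}

\begin{corollary}\label{two}
Let $X$ be a module over $V'$ bounded by $\re r$.

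{\rm 1.} If $V'$ is symplectic, then the steps $(2s,2r+2)$ with a formal middle level send $X$ to $\Ind_{r,s}X$. If, in addition, $2s\in\Z_{\ge0}$, then $H_2(\Theta_{2s}\Theta_{2r+2}X)=0$.

{\rm 2.} Under the assumptions of Lemma {\rm\ref{triv}.2}, put $X_i=H_i\Theta_{2s}(\det\ot X)$. Then there is an exact sequence of modules
\begin{equation}
\det\ot\,\Theta_{2r+2}X_1\to H_0(\Theta_{2s+2}\Theta_{2r}X)\to\Ind_{r,s}X\to\det\ot\,\Theta_{2r+2}X_0\to0 .
\label{four}
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{triv}.1 and Proposition \ref{double}. Indeed, for $\mathcal K=\W(\VV,V'')\star\C$ the groups $H_p(H_q(\mathcal K)\star X)$ vanish when $p+q$ equals $1$ or $2$. For the second claim we apply $\star\,X$ to (\ref{ses}). We have $\A_{t^*}\star(\det\ot X)=\Theta_{2r+2}\Theta_{2s}(\det\ot X)$. The modules $X_i$ are bounded by $r$, so $\Theta_{2r+2}$ commutes with homology by Proposition \ref{exact}.
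\end{proof}

\section{Generators of the annihilators}
\label{s6}

In this section we choose a chain for which the ideal of Theorem \ref{elim} equals $I$.

For a sorted list $\dd$ we introduce the sequence of steps
$$
u(\dd)=(2s_1,\,2r_1+2,\ 2s_2,\,2r_2+2,\ \dots).
$$
It will always start at a symplectic level. The levels between $2s_i$ and $2r_i+2$ are formal. All other levels of the chains below are actual.

Let $V$ be orthogonal. We call a segment {\it exceptional} if $s\in N_\circ/2+\Z_{\ge0}$. If $\dd$ has no exceptional segments, we put
\begin{equation}
w_O(\dd,N_\circ)=\bigl(N_\circ,\ u(\dd)\bigr).
\label{w1}
\end{equation}
Otherwise we choose an exceptional segment $(r,s)$ with the largest $s$. We divide the other segments into the sorted lists $\dd_+$ and $\dd_-$, with $\re r_i\ge r$ and $\re r_i<r$ respectively. Then we put
\begin{equation}
w_O(\dd,N_\circ)=\bigl(2s+2,\ u(\dd_+),\ 2r,\ w_O(\dd_-,N_\circ)\bigr).
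\label{w2}
\end{equation}
If $V$ is symplectic, we divide $\dd$ in the same way, with $N_\circ/2$ in place of $r$, and put
\begin{equation}
w_{Sp}(\dd,N_\circ)=\bigl(u(\dd_+),\ N_\circ,\ w_O(\dd_-,0)\bigr).
\label{w3}
\end{equation}

The module $B$ of such a chain is obtained from $\C$ by applying the steps from right to left. A single step acts by $H_0\Theta_c$. By Corollary \ref{two}.1, a piece $u(\dd)$ acts by $\Ind_\dd$ on modules bounded by $\min\re r_i$.

The maps of Propositions \ref{kudla} and \ref{double} are restrictions to an open set followed by reductions. They send the product of the units to the constant function. Hence all maps $B\to\Ind_\dd\C$ constructed below send $1$ to ${\bf 1}$, and our task is to prove that they are injective. For the induction we also have to control the cokernel.

\begin{proposition}\label{embed}
Let $V$ be orthogonal, and let $B$ be the module of the chain $w_O(\dd,N_\circ)$. For a suitable sorted order of $\dd$, the complex $\Pi=\Ind_\dd\C$ is a module bounded by $\max(N_\circ/2-1,\re r_i)$, and $B$ embeds in $\Pi$. The quotient $\Pi/B$ has a finite filtration with factors of the form
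\begin{equation}
\Ind_{\mathbf e}\bigl(\det\ot\,\Theta_{2a+2}X\bigr).
\label{factor}
\end{equation}
Here $a$ is the first entry of an exceptional segment of $\dd$, the module $X$ is bounded by $a$, and $\mathbf e$ is a sorted sublist of $\dd$ with all $\re r_i\ge a$.
\end{proposition}

\begin{proof}
Note that (\ref{factor}) is a module, by Propositions \ref{exact} and \ref{double}. We use induction on the number of segments.

In the case (\ref{w1}) we have $B=H_0\Theta_{N_\circ}\Ind_\dd\C$, where the induction starts from the zero symplectic space and gives a module. Here $\varrho=N_\circ/2-1$ and there are no exceptional segments. So Proposition \ref{kudla} gives $\Theta_{N_\circ}\Ind_\dd\C\cong\Pi$. The left hand side has no homology in negative degrees, and the right hand side has none in positive degrees. Thus $\Pi$ is a module and $B=\Pi$.

In the case (\ref{w2}), let $B'\subset\Pi'$ be the modules for $\dd_-$. They are bounded by $r$, since $r\ge s\ge N_\circ/2$. By the choice of $s$,
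\begin{equation}
s_i\notin s+\Z_{>0}\quad\mbox{for all segments of }\dd .
\label{max}
\end{equation}
Therefore all the inductions commute with the two theta functors which have $\varrho=s$. These are $\Theta_{2s+2}$ with an orthogonal target and $\Theta_{2s}$ with a symplectic target. Using also Proposition \ref{double}, we get
\begin{equation}
B=H_0\Theta_{2s+2}\Ind_{\dd_+}H_0\Theta_{2r}B'=\Ind_{\dd_+}H_0(\Theta_{2s+2}\Theta_{2r}B').
\label{BB}
\end{equation}
In view of (\ref{four}), the main point is the vanishing
\begin{equation}
H_1\Theta_{2s}(\det\ot B')=0 .
\label{van}
\end{equation}
To prove it, consider the exact sequence
$$
H_2\Theta_{2s}(\det\ot\,\Pi'/B')\to H_1\Theta_{2s}(\det\ot B')\to H_1\Theta_{2s}(\det\ot\,\Pi').
$$
By (\ref{max}), the last term equals $H_1\Ind_{\dd_-}\Theta_{2s}(\det)$. The character $\det$ of $O_{N_\circ}$ is bounded by $N_\circ/2-1<s$. So $\Theta_{2s}(\det)$ is a module by Proposition \ref{exact}, and the last term vanishes.

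For the first term it is enough to treat one factor (\ref{factor}) of $\Pi'/B'$. The two twists by $\det$ cancel. By (\ref{max}), we have to show that
$$
H_2\Ind_{\mathbf e}Y=0,\qquad\mbox{where}\quad Y=\Theta_{2s}\Theta_{2a+2}X .
$$
If $s>a$, then Proposition \ref{exact}, applied twice, shows that $Y$ is a module. Hence $\Ind_{\mathbf e}Y$ has no homology in positive degrees. If $s\le a$, then $(a,s)$ is a segment, because both numbers lie in $N_\circ/2+\Z$. Corollary \ref{two}.1 gives $H_2Y=0$. In this case $Y$ is bounded by $a$, so $\Ind_{\mathbf e}$ commutes with homology. This proves (\ref{van}).

Now (\ref{four}) for $B'$ is a short exact sequence. The functors $\Ind_{\dd_+}$ and $\Ind_{r,s}$ are exact on modules bounded by $r$. So (\ref{BB}) yields
$$
B\subset\Ind_{\dd_+}\Ind_{r,s}B'\subset\Ind_{\dd_+}\Ind_{r,s}\Pi'=\Pi .
$$
The first quotient has the form (\ref{factor}) with $a=r$ and $\mathbf e=\dd_+$. The second one is $\Ind_{\dd_+}\Ind_{r,s}(\Pi'/B')$, and it inherits the required filtration.
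\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $G$ be $O_N$ or $Sp_N$, let $\p$ be any parabolic subalgebra of $\g$, and let $\lambda$ be any character of $\p$. Take the chain $w_O(\dd,N_\circ)$ or $w_{Sp}(\dd,N_\circ)$ respectively. Then the ideal $I=\bigcap_{g\in G}\mathrm{Ad}(g)\Ann M(\lambda)$ is generated by the components of the tensors
$$
\theta_1\theta_2\cdots\theta_j(\Phi),\qquad\Phi\in\mathcal F_j,
$$
where $j\ge1$ runs over the actual levels of the chain.
\end{theorem}

\begin{proof}
By Theorem \ref{elim} and (\ref{one}), it suffices to show that $B$ embeds in $H_0\Ind_\dd\C$. For $O_N$ this is Proposition \ref{embed}.

For $Sp_N$, let $B'\subset\Pi'$ be the modules of the chain $w_O(\dd_-,0)$. They are bounded by a number smaller than $N_\circ/2$. By Proposition \ref{exact}, the map $\Theta_{N_\circ}B'\to\Theta_{N_\circ}\Pi'$ is an embedding of modules, and both are bounded by $\varrho=N_\circ/2$. The segments of $\dd_-$ satisfy $\re s_i\le\re r_i<\varrho$. So Proposition \ref{kudla} gives $\Theta_{N_\circ}\Pi'=\Ind_{\dd_-}\C$. Applying the exact functor $\Ind_{\dd_+}$, we obtain $B\subset\Ind_\dd\C$.
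\end{proof}

The Capelli transform commutes with permutations, and it raises the degree by at most one for each pair of free slots. Hence the generators coming from the level $j$ have degree at most $j(t_j+1)$, and each tensor spans a quotient of some $\Lambda^aV\ot\Lambda^bV$. In particular, $I$ is always generated by its $G$-types with at most two columns.

\begin{example}\rm
Let $\g=\spl_N$ and let the Levi factor be $\gl_k\oplus\spl_{N_\circ}$. Take a segment with integers $0\le s\le r<N_\circ/2$. Omitting the last zero step, we get the chain $(N_\circ,\,2s+2,\,2r)$ with the groups $Sp_N,\ O_{2k},\ Sp_{2r},\ O_0$. In terms of the generating matrix $L$, the generators have the following leading terms:
\begin{itemize}
\item level $1$: the minors of order $2k+1$ of $L$;
\item level $2$: the Pfaffians of order $2r+2$ of $L^2$;
\item level $3$: the entries of $L^3$, and $\tr L^2$.
\end{itemize}
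On the corresponding semisimple classes the matrix $L^2$ has rank $2k\ge2r+2$. So the equations of the second level are a feature of the special parameter.
\end{example}

To conclude, we compare our generators with the earlier ones. The last level of the chain gives central elements and one polynomial identity for the generating matrix. These are relations of the kind used in \cite{O2,OO}. The intermediate actual levels supply the rank conditions, which play the part of the elementary divisors of \cite{O1}. When all levels are actual and the steps do not increase, $B$ is the algebra attached in \cite{B} to a nilpotent orbit closure. Allowing formal levels and the order (\ref{w2}) is what makes it possible to reach every value of $\lambda$.

\end{document}
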